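\documentclass[reqno,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ep}{\varepsilon}
\newcommand{\Ent}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\Prox}{Prox^\tau_{\mathcal F}}
\DeclareMathOperator{\tr}{tr}

\title{Sobolev bounds in the Keller-Segel JKO scheme:\\ a proof which does not differentiate the drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Sobolev estimate of Di Marino and Santambrogio for the JKO scheme of the Keller-Segel system. The remainder in the five-gradients inequality is turned into a dissipation term which absorbs all the errors, using only a first-order bound on the Green function. Calder\'on-Zygmund estimates, displacement convexity and the propagation of $L^r$ norms are no longer needed. The proof works on every bounded convex domain, and its bounds are uniform in time.
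\end{abstract}

\section{Short introduction}

This note is about the Keller-Segel system in a bounded open convex set $\Omega\subset\R^d$,
\begin{equation}\label{KS}
\partial_t\rho-\Delta\rho+\chi\nabla\cdot(\rho\nabla h[\rho])=0,\qquad -\Delta h[\rho]=\rho,
\end{equation}
where $\chi>0$, the flux of $\rho$ through $\partial\Omega$ vanishes, and $h[\rho]=0$ on $\partial\Omega$. It is the Wasserstein gradient flow of
$$\F(\rho)=\Ent(\rho)-\frac\chi2\int h[\rho]\,d\rho,\qquad \Ent(\rho)=\int\rho\log\rho\,dx .$$
Let $(\rho_n)_n$ be given by the JKO scheme \cite{JKO} with time step $\tau$, and set
$$J_{(p)}(\rho)=\int|Z_\rho|^p\,d\rho,\qquad Z_\rho=\frac{\nabla\rho}{\rho}-\chi\nabla h[\rho].$$
For $1<p<2$ and $r=(4-p)/(2-p)$, Di Marino and Santambrogio \cite[Theorem 5.12]{DS} proved
\begin{equation}\label{DS}
J_{(p)}(\rho_{n+1})+\F(\rho_{n+1})\le J_{(p)}(\rho_n)+\F(\rho_n)+C\tau\max\{\|\rho_n\|_r^r,\|\rho_{n+1}\|_r^r\}.
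\end{equation}
They deduced $W^{1,p}$ bounds on $\rho_n^{1/p}$ as long as $\|\rho_n\|_r$ is bounded. For $d=2$, $\chi<8\pi$ and $\rho_0\in L^\infty$, they obtained a solution with $J_{(p)}(\rho_t)\le C+Ct^{1+\alpha}$ for any given $\alpha>0$. This holds for all $t\geq 0$ if $\rho_0^{1/p}\in W^{1,p}$, and for $t\ge t_0>0$ otherwise.

Their proof starts from the five-gradients inequality of \cite{DMSV}. The errors due to the drift are estimated by integrating $D^2h$ along a Wasserstein geodesic and by comparing $W_2$ with a negative Sobolev norm. Both steps use the $L^r$ theory of the Dirichlet problem. A separate argument, based on displacement convexity, a penalized scheme and truncated powers, then propagates the $L^r$ norm. Elbar \cite{E} later treated all finite $p$, for small data on smooth convex domains, by adding $L^\infty$ bounds on $\rho$ and a logarithmic estimate on $D^2h$.

Here $D^2h$ is never used. Everything follows from one inequality between a density $\eta$ and the next step $\rho$ of the scheme:
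\begin{equation}\label{key}
J_{(p)}(\rho)+c_0\tau J_{(p+2)}(\rho)\le J_{(p)}(\eta)+C_0\tau\big(B(\rho)^{p+2}+B(\eta)^{p+2}\big),\qquad 1<p\le2 .
\end{equation}
The quantity $B$, defined in \eqref{defB}, is an elementary upper bound for the size of the drift. H\"older's inequality turns \eqref{key} into \eqref{DS}. In the subcritical planar case the entropy bound allows $J_{(p+2)}$ to absorb $B^{p+2}$, so that no $L^r$ estimate has to be propagated, and the growth $t^{1+\alpha}$ disappears. We also avoid the bound $\|D^2h[\rho]\|_r\le C\|\rho\|_r$ used in \cite{DS}. For $r>2$ it requires more than convexity, since it fails on polygons with an angle close to $\pi$ (see \cite{Gr}).

Several ingredients have earlier sources. The functional $J_{(p)}$ and the convexity step in Proposition \ref{onestep} are taken from \cite{DS}. The matrix computation in Lemma \ref{five} is that of \cite{DMSV}. Its remainder was used in \cite{ST,E} to prove $L^2H^2$ convergence of the scheme, and a different regularity-free proof of the five-gradients inequality is in \cite{DMR}. Lemma \ref{bernis} is a one-sided discrete form of the known inequality $\int|\nabla\rho|^4\rho^{-3}\le C\int\rho|D^2\log\rho|^2$ (see \cite[Lemma 3.3]{W}). The use of equi-integrability in Lemma \ref{absorb} goes back to \cite{JL,BHN}. What appears to be new is Lemma \ref{errors}, and with it \eqref{key}.

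Section 2 collects the standard facts that we need. It also shows that the scheme exists only for $d\le2$, so that working in these dimensions is no restriction. Section 3 extracts the dissipation from the five-gradients inequality. Section 4 proves \eqref{key} and then the main result, Theorem \ref{main}. We assume $p>1$ throughout, as does the proof in \cite{DS} (see Lemma 5.11 there).

\section{Preliminaries on the scheme and on the Green function}

Probability measures on $\Omega$ are identified with their densities. We set $\F(\rho)=+\infty$ if $\Ent(\rho)=+\infty$, and $J_{(p)}(\rho)=+\infty$ if $\rho\notin W^{1,1}(\Omega)$. Unless otherwise stated, positive constants $c,C$ depend only on $\Omega$, $\chi$ and the exponents, and never on $\tau$. We write $\Prox(\eta)$ for the set of minimizers, with finite energy, of
\begin{equation}\label{JKO}
\rho\mapsto\F(\rho)+\frac{W_2^2(\rho,\eta)}{2\tau}.
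\end{equation}

This set is empty if $d\ge3$. Indeed, let $\sigma_\ep$ be a smooth bump of mass one, rescaled to size $\ep$ around a point of $\Omega$. Then $\Ent(\sigma_\ep)=d\log(1/\ep)+O(1)$, the distance $W_2$ is bounded, and
$$\int h[\sigma_\ep]\,d\sigma_\ep=\|\sigma_\ep\|_{H^{-1}}^2\ge\frac{\|\sigma_\ep\|_2^4}{\|\nabla\sigma_\ep\|_2^2}=c\,\ep^{2-d}.$$
So the infimum of \eqref{JKO} is $-\infty$, and no density in $L^2$ can attain it. \emph{From now on $d\in\{1,2\}$.}

Let $G$ be the Dirichlet Green function of $\Omega$, so that $h[\rho](x)=\int G(x,y)\,d\rho(y)$, and let $R$ be the diameter of $\Omega$. Our only elliptic estimate is classical (see \cite{Fr}), and in these dimensions its proof is short.

\begin{lemma}\label{green}
We have $|\nabla_xG(x,y)|\le2|x-y|^{1-d}$. Moreover, $h[\rho]$ is bounded in terms of $\Ent(\rho)$.
\end{lemma}

\begin{proof}
Both claims are clear for $d=1$. Let $d=2$, fix $y$, and suppose $\delta:=\mathrm{dist}(x,\partial\Omega)<|x-y|$. Comparison with the Green function of the supporting half-plane closest to $x$ gives
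$$G(x,y)\le\frac1{4\pi}\log\Big(1+\frac{4\delta(\delta+|x-y|)}{|x-y|^2}\Big)\le\frac{\delta}{|x-y|}.$$
Since $G(\cdot,y)$ is positive and harmonic in the disc of center $x$ and radius $\delta$, we get $|\nabla_xG|\le2G/\delta\le2/|x-y|$. Thus $|x-y||\nabla_xG|\le 2$ near $\partial\Omega$. This expression is the modulus of $(x-y)(\partial_1-i\partial_2)G$, which is holomorphic in $x\in\Omega$, so the bound holds in all of $\Omega$. For the second claim, use $0\le2\pi G\le\log(R/|x-y|)$ and $ab\le a\log a+e^b$.
\end{proof}

We measure the drift by
\begin{equation}\label{defB}
B(\rho)=\sup_{y\in\Omega}\Big(\int|x-y|^{4(1-d)/3}\,d\rho(x)\Big)^{3/4},
\end{equation}
which equals $1$ if $d=1$. Lemma \ref{green} and H\"older's inequality give
\begin{equation}\label{B}
B(\rho)\geq c,\qquad\|\nabla h[\rho]\|_\infty\le2B(\rho),\qquad B(\rho)\le C\|\rho\|_r^{3/4}\quad\mbox{for }r>3.
\end{equation}
As $p\|\nabla\rho^{1/p}\|_p=\|\nabla\log\rho\|_{L^p(\rho)}$, it follows that
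\begin{equation}\label{sob}
p\|\nabla\rho^{1/p}\|_p\le J_{(p)}(\rho)^{1/p}+2\chi B(\rho),\qquad J_{(p)}(\rho)^{1/p}\le p\|\nabla\rho^{1/p}\|_p+2\chi B(\rho).
\end{equation}

Next we recall the Brenier-McCann theory (see \cite[Chapter 1]{OTAM} and \cite[Theorems 4.4 and A.1]{MC}). Given two densities $\rho,\eta$ on $\Omega$, the optimal map $T=\nabla\phi$ from $\rho$ to $\eta$ and the optimal map $S$ from $\eta$ to $\rho$ are gradients of convex functions on $\R^d$, and both can be chosen with values in $\overline\Omega$. Let $DT$ and $DS$ denote the Alexandrov Hessians of these functions, which agree a.e. with the absolutely continuous parts of the distributional Hessians. Then, $\rho$-a.e., the matrix $A:=DT$ is positive definite and
\begin{equation}\label{jac}
S\circ T=id,\qquad DS\circ T=A^{-1},\qquad\rho=(\eta\circ T)\det A.
\end{equation}

\begin{lemma}\label{EL}
If $\rho\in\Prox(\eta)$, then $\log\rho$ and $h[\rho]$ are Lipschitz and, up to an additive constant,
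$$\phi=\frac{|x|^2}2+\tau(\log\rho-\chi h[\rho])\quad\mbox{in }\Omega.$$
In particular $T=id+\tau Z_\rho$ and $W_2^2(\rho,\eta)=\tau^2J_{(2)}(\rho)$.
\end{lemma}

\begin{proof}
The function $V=-\chi h[\rho]$ is bounded by Lemma \ref{green}. Since $\F-\Ent$ is concave, $\rho$ is also the unique minimizer of $\sigma\mapsto\Ent(\sigma)+\int Vd\sigma+W_2^2(\sigma,\eta)/(2\tau)$. For Lipschitz $V$, the minimizer of this Fokker-Planck problem is positive and satisfies $\phi=|x|^2/2+\tau(\log\rho+V)+const$, see \cite[Section 8.3]{OTAM}. As $\nabla\phi\in\overline\Omega$, it is then bounded in terms of $\|V\|_\infty$, $\tau$ and $\Omega$ only. By approximation, this bound persists when $V$ is merely bounded. Hence $\rho\in L^\infty$, our $V$ is Lipschitz by \eqref{B}, and the quoted condition applies.
\end{proof}

Finally, let $d=2$ and $\chi<8\pi$. The logarithmic Hardy-Littlewood-Sobolev inequality \cite{CL} states that $\iint\log\frac1{|x-y|}\,d\rho\,d\rho\le\frac12\Ent(\rho)+C$, whence
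\begin{equation}\label{HLS}
\F(\rho)\ge\Big(1-\frac\chi{8\pi}\Big)\Ent(\rho)-C.
\end{equation}
If $\Ent(\rho)\le E$ and $k>1$, we also have
\begin{equation}\label{tail}
\int_{\{\rho>k\}}\rho\,dx\le\frac{E+|\Omega|}{\log k}.
\end{equation}
The squared $H^{-1}$ norm of $\rho\mathbf 1_{\rho>k}$ is at most $\|h[\rho]\|_\infty$ times this mass. So the sublevel sets of $\Ent$ are compact in $H^{-1}$, and the direct method shows that $\Prox(\eta)$ is never empty.

\section{Warm-up: the dissipation in the five-gradients inequality}

In this section and in Section 4.1 we fix $1<p\le2$, a density $\eta$ with $J_{(p)}(\eta)$ and $B(\eta)$ finite, and $\rho\in\Prox(\eta)$. We write
$$Z=Z_\rho=\frac{T-id}\tau,\qquad\xi=|Z|^{p-2}Z,\qquad\kappa=\frac{(1-\lambda_{\min}(A))_+}{\tau},\qquad B=B(\rho)+B(\eta).$$
Thus $\kappa\in[0,1/\tau]$ is the rate at which $T$ compresses. All our terms will be bounded by means of
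$$m=\max\{B,|Z|,\sqrt\kappa\},\qquad X=\|m\|_{L^{p+2}(\rho)}<\infty.$$
Note that $|\nabla\log\rho|\le Cm$ by \eqref{B}.

To integrate by parts, we mollify $T$ into $T_\ep$. We set $Z_\ep=(T_\ep-id)/\tau$ and call $\kappa_\ep$ the negative part of the least eigenvalue of the symmetric matrix $DZ_\ep$. Then $Z_\ep$ is uniformly bounded on $\Omega$, we have $0\le\kappa_\ep\le1/\tau$, and a.e.
$$Z_\ep\to Z,\qquad DZ_\ep\to(A-I)/\tau,\qquad\kappa_\ep\to\kappa.$$
By convexity $T_\ep$ takes values in $\overline\Omega$, so $Z_\ep$ never points outwards on $\partial\Omega$. Therefore, if $0\le g\in W^{1,1}(\Omega)$ and $\Psi\in C^1(\overline\Omega;\R^d)$ is at each point a nonnegative multiple of $Z_\ep$, then
\begin{equation}\label{ibp}
\int\big(g\,\nabla\cdot\Psi+\nabla g\cdot\Psi\big)\,dx\le0 .
\end{equation}
We shall also use, with $|\cdot|$ the operator norm on matrices,
\begin{equation}\label{div}
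\nabla\cdot(|Z_\ep|^sZ_\ep)\ge|Z_\ep|^s\big(|DZ_\ep|-5\kappa_\ep\big),\qquad0<s\le2 .
\end{equation}
Indeed, the left-hand side is $|Z_\ep|^s(\tr DZ_\ep+s\,e\cdot DZ_\ep e)$ with $e=Z_\ep/|Z_\ep|$. Since $DZ_\ep+\kappa_\ep I\ge0$, we have $e\cdot DZ_\ep e\ge-\kappa_\ep$ and $|DZ_\ep|\le\tr(DZ_\ep+\kappa_\ep I)+\kappa_\ep\le\tr DZ_\ep+3\kappa_\ep$.

\begin{lemma}\label{five}
We have
$$\int\xi\cdot\big((\nabla\log\eta)\circ T-\nabla\log\rho\big)\,d\rho\ge c\tau\int m^{p-2}\kappa^2\,d\rho.$$
\end{lemma}

\begin{proof}
Let $H(z)=(\delta^2+|z|^2)^{p/2}$ with $0<\delta\le B$. Apply \eqref{ibp} to $g=\rho$ and $\Psi=\nabla H(Z_\ep)$. The divergence $\tr(D^2H(Z_\ep)DZ_\ep)$ is bounded from below uniformly in $\ep$, so Fatou's lemma gives
$$-\int\nabla H(Z)\cdot\nabla\log\rho\,d\rho\ge\frac1\tau\int\tr\big(D^2H(Z)(A-I)\big)\,d\rho.$$
The same argument applies to $\eta$ and $S$ in place of $\rho$ and $T$. After the change of variable $y=T(x)$, using \eqref{jac} and the fact that $H$ is even, it gives
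$$\int\nabla H(Z)\cdot(\nabla\log\eta)\circ T\,d\rho\ge\frac1\tau\int\tr\big(D^2H(Z)(A^{-1}-I)\big)\,d\rho.$$
We add the two inequalities. The matrix $A+A^{-1}-2I=(I-A)^2A^{-1}$ is nonnegative with trace at least $\tau^2\kappa^2$, and $D^2H(Z)\ge p(p-1)(2m^2)^{(p-2)/2}I$. It remains to let $\delta\to0$.
\end{proof}

This remainder sees only the compression $\kappa$, but it is enough to control $X$.

\begin{lemma}\label{bernis}
We have $X^{p+2}\le C\int m^{p-2}\kappa^2\,d\rho+CB^{p+2}$.
\end{lemma}

\begin{proof}
Apply \eqref{ibp} to $g=\rho$ and $\Psi=|Z_\ep|^pZ_\ep$, use \eqref{div}, and let $\ep\to0$. This gives
$$\int|Z|^pZ\cdot\nabla\log\rho\,d\rho\le5\int|Z|^p\kappa\,d\rho .$$
Recall that $\nabla\log\rho=Z+\chi\nabla h[\rho]$, and note that $m^{p+2}\le|Z|^{p+2}+\kappa m^p+Bm^{p+1}$. Hence
$$X^{p+2}\le C\int(\kappa m^p+Bm^{p+1})\,d\rho\le C\Big(\int m^{p-2}\kappa^2\,d\rho\Big)^{1/2}X^{(p+2)/2}+CBX^{p+1},$$
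and Young's inequality concludes the proof.
\end{proof}

\section{Sobolev estimates}

\subsection{One step of the scheme}

The drift produces two errors, one because the point moves and one because the density changes.

\begin{lemma}\label{errors}
We have
\begin{align}
\int\xi\cdot\big(\nabla h[\eta]\circ T-\nabla h[\eta]\big)\,d\rho&\le C\tau BX^{p+1},\label{err1}\\
\int\xi\cdot\big(\nabla h[\eta]-\nabla h[\rho]\big)\,d\rho&\le C\tau BX^{p+1}.\label{err2}
\end{align}
\end{lemma}

\begin{proof}
We prove \eqref{err1} with $h[\eta]$ replaced by any function $V$ whose Lipschitz constant is at most $L:=2B$. As $\rho$ and $\eta$ are absolutely continuous, we may assume by approximation that $V$ is smooth on $\R^d$. Set $\xi_\ep=|Z_\ep|^{p-2}Z_\ep$ and $w=(V\circ T_\ep-V)/\tau$, so that
$$|w|\le L|Z_\ep|,\qquad\nabla w=\frac{\nabla V\circ T_\ep-\nabla V}\tau+DZ_\ep\,(\nabla V\circ T_\ep).$$
Where $Z_\ep\ne0$ we have $|\nabla\cdot\xi_\ep|\le3|Z_\ep|^{p-2}|DZ_\ep|$, and therefore
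$$\nabla\cdot(w\xi_\ep)\ge\xi_\ep\cdot\frac{\nabla V\circ T_\ep-\nabla V}\tau-4L|Z_\ep|^{p-1}|DZ_\ep|.$$
To cancel the last term, consider $\Psi=(w+4L|Z_\ep|)\xi_\ep$. This field is a nonnegative multiple of $Z_\ep$ and satisfies $|\Psi|\le5L|Z_\ep|^p$. Its derivative is $O(|Z_\ep|^{p-1})$, so it is $C^1$ also across $\{Z_\ep=0\}$. By \eqref{div} with $s=p-1$,
$$\nabla\cdot\Psi\ge\xi_\ep\cdot\frac{\nabla V\circ T_\ep-\nabla V}\tau-20L|Z_\ep|^{p-1}\kappa_\ep.$$
We insert this in \eqref{ibp} with $g=\rho$, and let $\ep\to0$ by dominated convergence:
$$\frac1\tau\int\xi\cdot(\nabla V\circ T-\nabla V)\,d\rho\le CL\int\big(|Z|^{p-1}\kappa+|Z|^p|\nabla\log\rho|\big)\,d\rho\le CBX^{p+1}.$$

For \eqref{err2} we first estimate $\|\eta-\rho\|_1$. Put $f=\log\rho-\chi h[\rho]$. By Lemma \ref{EL}, the convexity inequality $\phi(T(x))\ge\phi(x)+T(x)\cdot(T(x)-x)$ reads $f\circ T-f\ge\tau|Z|^2/2\geq0$. Hence $\rho\circ T\ge e^{-2\chi\tau B|Z|}\rho$, and \eqref{jac} gives, $\rho$-a.e.,
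$$\frac{\rho\circ T}{\eta\circ T}=\frac{\rho\circ T}{\rho}\det A\ge e^{-2\chi\tau B|Z|}(1-\tau\kappa)^d\ge1-C\tau m^2.$$
Since $\rho$ and $\eta$ have the same mass, we obtain
$$\|\eta-\rho\|_1=2\int\Big(1-\frac\rho\eta\Big)_+d\eta=2\int\Big(1-\frac{\rho\circ T}{\eta\circ T}\Big)_+d\rho\le C\tau X^2.$$
By Lemma \ref{green}, Fubini's theorem and H\"older's inequality, the left-hand side of \eqref{err2} is at most
$$2\|\eta-\rho\|_1\,\sup_{y\in\Omega}\int|x-y|^{1-d}|\xi(x)|\,d\rho(x)\le C\tau X^2B\,\|\xi\|_{L^4(\rho)}.$$
Finally $\|\xi\|_{L^4(\rho)}\le X^{p-1}$, because $4(p-1)\le p+2$.
\end{proof}

\begin{proposition}\label{onestep}
For $1<p\le2$ there are constants $c_0,C_0>0$, depending only on $\Omega,\chi,p$, such that \eqref{key} holds for every density $\eta$ and every $\rho\in\Prox(\eta)$.
\end{proposition}

\begin{proof}
We may assume that the right-hand side is finite. Integrate the convexity inequality $|Z_\eta\circ T|^p\ge|Z|^p+p\,\xi\cdot(Z_\eta\circ T-Z)$ against $\rho$, and apply Lemmas \ref{five}, \ref{bernis} and \ref{errors}:
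\begin{align*}
\frac{J_{(p)}(\eta)-J_{(p)}(\rho)}p&\ge\int\xi\cdot\big((\nabla\log\eta)\circ T-\nabla\log\rho\big)\,d\rho-\chi\int\xi\cdot\big(\nabla h[\eta]\circ T-\nabla h[\rho]\big)\,d\rho\\
&\ge\tau\big(cX^{p+2}-CB^{p+2}-CBX^{p+1}\big).
\end{align*}
The claim follows from Young's inequality and $X^{p+2}\ge J_{(p+2)}(\rho)$.
\end{proof}

\subsection{Iterating the estimate}

In the plane, an entropy bound makes $B$ small compared to the dissipation.

\begin{lemma}\label{absorb}
Let $d=2$. For every $E$ and every $\ep>0$ there is $C_{\ep,E}$ such that all bounded densities with $\Ent(\rho)\le E$ satisfy $B(\rho)^2\le\ep J_{(2)}(\rho)+C_{\ep,E}$.
\end{lemma}

\begin{proof}
For $g\ge0$ and $\ell>0$, splitting the integral at $|x-y|=\ell$ gives
$$\int|x-y|^{-4/3}g(x)\,dx\le C\ell^{1/6}\|g\|_4+\ell^{-4/3}\|g\|_1 .$$
With the best $\ell$, this is at most $C\|g\|_1^{1/9}\|g\|_4^{8/9}$. We take $g=\rho\mathbf 1_{\rho>k}$ and use \eqref{tail}:
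$$B(\rho)^2\le Ck^{3/2}+C\Big(\frac{E+|\Omega|}{\log k}\Big)^{1/6}\|\rho\|_4^{4/3}.$$
The Gagliardo-Nirenberg inequality $\|u\|_8\le C\|u\|_{H^1}^{3/4}\|u\|_2^{1/4}$ for $u=\sqrt\rho$, together with \eqref{sob}, gives $\|\rho\|_4^{4/3}\le C(1+J_{(2)}(\rho)+B(\rho)^2)$. Since $B(\rho)$ is finite, it suffices to choose $k$ large.
\end{proof}

By a solution of \eqref{KS} we mean a $W_2$-continuous curve $(\rho_t)_{t\ge0}$ such that, for all $t>0$ and $\zeta\in C^\infty(\R^d)$,
\begin{equation}\label{weak}
\int\zeta\,d(\rho_t-\rho_0)=-\int_0^t\!\!\int\nabla\zeta\cdot Z_{\rho_s}\,d\rho_s\,ds.
\end{equation}

\begin{theorem}\label{main}
Let $\Omega$ be bounded, open and convex, $1<p<2$ and $r=(4-p)/(2-p)$. Let $(\rho_n)_n$ be any sequence with $\rho_{n+1}\in\Prox(\rho_n)$.
\begin{enumerate}
\item[(i)] We have $\F(\rho_{n+1})\le\F(\rho_n)$ and
$$J_{(p)}(\rho_{n+1})\le J_{(p)}(\rho_n)+C\tau\max\{\|\rho_n\|_r^r,\|\rho_{n+1}\|_r^r\}.$$
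In particular \eqref{DS} holds.
\item[(ii)] If $J_{(p)}(\rho_0)<\infty$ and $\|\rho_n\|_r\le M$ for $0\le n\le N$, then $\rho_n^{1/p}$ is bounded in $W^{1,p}(\Omega)$ for $0\le n\le N$, by a constant independent of $N$ and $\tau$.
\item[(iii)] If $d=2$, $\chi<8\pi$ and $\F(\rho_0)<\infty$, then \eqref{KS} has a solution starting from $\rho_0$ such that
$$J_{(p)}(\rho_t)\le C(1+t^{-p/2})\quad\mbox{for all }t>0.$$
If moreover $\rho_0^{1/p}\in L^\infty\cap W^{1,p}$, then $J_{(p)}(\rho_t)\le C$ for all $t\ge0$. The same bounds hold for $\rho_n$, with $t=n\tau$, uniformly in $\tau\le1$. Here $C$ also depends on $\rho_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $B_n=B(\rho_n)$.

(i) The energy decreases by minimality. Since $r>3$ and $\|\rho_n\|_r\ge c$, the bound \eqref{B} gives $B_n^{p+2}\le C\|\rho_n\|_r^{3(p+2)/4}\le C\|\rho_n\|_r^r$. Now apply \eqref{key}.

(ii) In the same way,
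$$J_{(p)}(\rho_{n+1})-J_{(p)}(\rho_n)\le\tau\big(CM^r-c_0J_{(p+2)}(\rho_{n+1})\big).$$
At each step, either $J_{(p)}$ does not increase or $J_{(p+2)}(\rho_{n+1})\le CM^r$. By Jensen's inequality, $J_{(p)}(\rho_n)\le\max\{J_{(p)}(\rho_0),CM^{rp/(p+2)}\}$. We conclude with \eqref{B} and \eqref{sob}.

(iii) We begin with the discrete bounds. Let $\tau\le1$, and allow for the moment any $p\in(1,2]$. By \eqref{HLS}, $\Ent(\rho_n)$ is bounded uniformly in $n$ and $\tau$. Lemma \ref{absorb} and Jensen's inequality then give
\begin{equation}\label{Bn}
2C_0B_n^{p+2}\le\frac{c_0}2J_{(p+2)}(\rho_n)+C,\qquad n\ge1.
\end{equation}
Put $Y_n=J_{(p)}(\rho_n)+C_0\tau B_n^{p+2}$. From \eqref{key} and \eqref{Bn},
$$Y_{n+1}\le Y_n+\tau\Big(C-\frac{c_0}2J_{(p+2)}(\rho_{n+1})\Big).$$
Again, either $Y_{n+1}\le Y_n$ or $J_{(p+2)}(\rho_{n+1})\le C$. In the second case $Y_{n+1}\le C$, by Jensen's inequality and \eqref{Bn}. Hence
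\begin{equation}\label{Y}
J_{(p)}(\rho_n)\le\max\{Y_j,C\}\qquad\mbox{whenever }0\le j\le n.
\end{equation}
If $\rho_0^{1/p}\in L^\infty\cap W^{1,p}$, then $Y_0\le C$ by \eqref{B} and \eqref{sob}, and so $J_{(p)}(\rho_n)\le C$ for all $n$.

For general $\rho_0$, minimality and Lemma \ref{EL} give
\begin{equation}\label{energy}
\sum_{j\ge1}\tau J_{(2)}(\rho_j)=\sum_{j\ge1}\frac{W_2^2(\rho_j,\rho_{j-1})}\tau\le2(\F(\rho_0)-\inf\F).
\end{equation}
Given $t=n\tau>0$, there is thus $j\in\{1,\dots,n\}$ with $J_{(2)}(\rho_j)\le C/t$. We use \eqref{Y} with the exponent $2$. By Lemma \ref{absorb} and $\tau\le\min\{1,t\}$,
$$Y_j\le C/t+C\tau(1+1/t)^2\le C(1+1/t).$$
Therefore $J_{(2)}(\rho_n)\le C(1+1/t)$, and $J_{(p)}\le J_{(2)}^{p/2}$ yields the stated rate.

It remains to let $\tau\to0$, which is standard. Set $\rho^\tau_t=\rho_{\lceil t/\tau\rceil}$. By \eqref{energy}, $W_2(\rho^\tau_t,\rho^\tau_s)\le C(|t-s|+\tau)^{1/2}$. Along a subsequence, $\rho^\tau_t$ therefore converges in $W_2$, for every $t$, to a continuous curve $\rho_t$. For fixed $t>0$, the functions $\sqrt{\rho_t^\tau}$ are bounded in $H^1$, by the bound on $J_{(2)}$, Lemma \ref{absorb} and \eqref{sob}. So they converge to $\sqrt{\rho_t}$ weakly in $H^1$ and strongly in $L^8$, and $\nabla h[\rho^\tau_t]\to\nabla h[\rho_t]$ uniformly by Lemma \ref{green}. It follows that $\rho^\tau_tZ_{\rho^\tau_t}\rightharpoonup\rho_tZ_{\rho_t}$ in $L^1$. The bounds on $J_{(p)}$ pass to the limit, because $(a,b)\mapsto|b|^pa^{1-p}$ is convex and lower semicontinuous.

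Finally, $id+\tau Z_{\rho_{n+1}}$ pushes $\rho_{n+1}$ onto $\rho_n$, so Taylor's formula gives
$$\int\zeta\,d(\rho_{n+1}-\rho_n)=-\tau\int\nabla\zeta\cdot Z_{\rho_{n+1}}\,d\rho_{n+1}+O\big(W_2^2(\rho_{n+1},\rho_n)\big).$$
By \eqref{energy}, these errors add up to $O(\tau)$. We sum over $n$ and obtain \eqref{weak} by dominated convergence, since $\int|Z_{\rho^\tau_s}|\,d\rho^\tau_s\le C(1+s^{-1/2})$.
\end{proof}

\end{document}
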